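\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{A short proof of the localisation\\ of the interfaces in percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerf and Zhou coupled the Bernoulli percolation in a box $\Lambda$ with the same model conditioned to have no connection between the top and the bottom. For $p$ close to $1$, they showed that, away from the boundary, the two configurations typically disagree only within a distance of order $\ln^2|\Lambda|$ of the pivotal edges. We give a short and self-contained proof of this theorem, which consists of a time reversal and a single Peierls estimate. The proof yields $\ln|\Lambda|$ in place of $\ln^2|\Lambda|$, and this answers a question of Cerf and Zhou.
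\end{abstract}

\section{Introduction}

Two phases which are forced to coexist are separated by an interface. In the Ising model at low temperature, this interface has been described in detail in two dimensions \cite{DKS}, and in higher dimensions when it is horizontal \cite{Dob}. It is not easy, however, to tell the defects caused by the coexistence from those that a pure phase would contain anyway. In the context of percolation, Cerf and Zhou \cite{CZ} proposed to do so by comparing two configurations.

Let $\Lambda$ be a cubic box in dimension $d\geqslant2$, with sides parallel to the axes, and let $T$ and $B$ be its top and its bottom. The first configuration $X$ is a Bernoulli bond percolation in $\Lambda$ with parameter $p$. The second configuration $Y$ has the same law, conditioned on the absence of an open path from $T$ to $B$. Their joint law $\mu_p$ is the equilibrium of a dynamics in which both receive the same updates, except that $Y$ refuses those which would connect $T$ to $B$. The interface and the set of the pivotal edges are
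$$\cI=\big\{\,e: X(e)\neq Y(e)\,\big\},\qquad
\cP=\big\{\,e:\text{opening $e$ in $Y$ connects $T$ to $B$}\,\big\}.$$
We write $d(\cdot,\cdot)$ for the Euclidean distance and $|\Lambda|$ for the number of lattice points in $\Lambda$. Here is the main result of \cite{CZ}.

\begin{thm}[Cerf and Zhou]\label{thm.CZ}
There are constants $\tilde p<1$ and $\kappa>0$ for which the following holds. If $\tilde p\leqslant p<1$, $c\geqslant1$ and $|\Lambda|\geqslant\max\{(cd)^{cd^2},3^{6d}\}$, then
$$\mu_p\Big(\exists e\in\cP\cup\cI,\ d\big(e,\Lambda^c\cup\cP\setminus\{e\}\big)\geqslant\kappa c^2\ln^2|\Lambda|\Big)\leqslant\frac1{|\Lambda|^c}.$$
\end{thm}

\noindent Question 3 of \cite{CZ} asks whether the square can be removed. In \cite{CZ2}, the same authors reached the order $\ln|\Lambda|$ for the distance to the larger set $\Lambda^c\cup\cP\cup\cI\setminus\{e\}$. Zhou \cite{Z} extended theorem~\ref{thm.CZ} to the FK and Ising models, with the same strategy and again with $\ln^2|\Lambda|$. We know of no other proof. Our purpose is to present a much shorter one, which also removes the square.

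\begin{thm}\label{thm.main}
Suppose that $1-(300d)^{-2}\leqslant p<1$. For any box $\Lambda$, any edge $e$ of $\Lambda$ and any integer $n\geqslant0$,
\begin{equation}\label{eq.tail}
\mu_p\Big(e\in\cP\cup\cI,\ d\big(e,\Lambda^c\cup\cP\setminus\{e\}\big)>n\Big)\leqslant2\exp(-n).
\end{equation}
Consequently, for any $c>0$,
\begin{equation}\label{eq.log}
\mu_p\Big(\exists e\in\cP\cup\cI,\ d\big(e,\Lambda^c\cup\cP\setminus\{e\}\big)\geqslant(c+3)\ln|\Lambda|\Big)\leqslant\frac1{|\Lambda|^c}.
\end{equation}
\end{thm}

\noindent For $c\geqslant1$ and $|\Lambda|\geqslant 3$, we have $(c+3)\ln|\Lambda|\leqslant4c^2\ln^2|\Lambda|$. Hence theorem~\ref{thm.CZ} follows, with $\kappa=4$.

The argument also gives a conditional estimate. A cut is a set of edges which meets every lattice path from $T$ to $B$ in $\Lambda$, and which is minimal for this property. Let $\mathcal C$ be the collection of the cuts whose edges are all closed in $Y$.

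\begin{thm}\label{thm.cut}
Suppose that $1-(300d)^{-2}\leqslant p<1$. Let $\ell>0$ and let $e$ be an edge such that $d(e,\Lambda^c)\geqslant\ell$. Whenever the conditioning event has positive probability,
$$\mu_p\Big(e\in\cI\,\Big|\,\exists C\in\mathcal C,\ d(e,C)\geqslant\ell\Big)\leqslant6\exp(-p\ell).$$
\end{thm}

\noindent The choice $\ell=4c^2\ln^2|\Lambda|$ with $c\geqslant2$ gives theorem 1.3 of \cite{CZ}.

Let us describe the proof and what it owes to earlier work. The guiding idea is that of \cite{CZ}: an edge of the interface was pivotal a short while ago, and the pivotal edges move slowly. We also take from \cite{CZ} the time reversal of the conditioned process and the use of the boundaries of the open clusters of $T$ and $B$. The labelled chains of section~\ref{sec.speed} are a stripped-down form of the monotone space-time paths of \cite{CZ,CZ2}, and counting paths with ordered times is the classical way to bound the speed of propagation in a particle system, see for instance \cite{M}.

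The simplification comes from two observations. The first is that, under the conditioned measure, the closed edges which are not pivotal satisfy a Peierls bound, wherever they are located (lemma~\ref{lem.sparse}). So there is no need to condition on a distant cut, nor to compare the cuts with the pivotal edges. The second is that an edge evolves freely until the \emph{first} time it is pivotal. By always going back to these first times, we obtain a self-avoiding chain, each edge of which is closed for a reason of its own (lemma~\ref{lem.chain}). In \cite{CZ}, the displacement of $\cP$ is bounded separately on about $\ln|\Lambda|$ time intervals, and this is the origin of the square. Here one chain covers the whole lifetime of the edge. We use neither the BK inequality nor Hausdorff distances, we have no repeated visits to count, and the times when $\cP$ is empty need no special care.

Section~\ref{sec.model} recalls the model. Section~\ref{sec.static} contains two lemmas on a single configuration, and section~\ref{sec.speed} the Peierls estimate. Theorem~\ref{thm.main} is proved in section~\ref{sec.main}. Section~\ref{sec.comp}, which is not needed for the main result, contains the proof of theorem~\ref{thm.cut} and a remark on the definition of $\cP$.

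\section{The model and its dynamics}\label{sec.model}

\subsection{Geometric notations}

\paragraph{The box.} The box $\Lambda$ is a closed cube of $\mathbb R^d$ with corners in $\mathbb Z^d$, so $|\Lambda|\geqslant2^d$. Its edges are the unit segments joining two points of $\Lambda\cap\mathbb Z^d$. There are at most $d|\Lambda|$ of them.

\paragraph{The chains.} Two edges are adjacent if they are two sides of a unit lattice square of $\Lambda$. An edge is adjacent to at most $6(d-1)\leqslant6d$ others. A chain is a sequence $e_0,\dots,e_m$ of \emph{distinct} edges in which consecutive edges are adjacent. It joins $e_0$ to the boundary if $e_m\subset\partial\Lambda$. The midpoints of two adjacent edges are at distance at most $1$, so such a chain satisfies
\begin{equation}\label{eq.dist}
d(e_0,e_i)\leqslant i\quad(0\leqslant i\leqslant m),\qquad d(e_0,\Lambda^c)\leqslant m.
\end{equation}

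\subsection{The coupled process}

\paragraph{The configurations.} We set $q=1-p$ and we assume throughout that $0<\sqrt q\leqslant1/(300d)$. Under $P_p$, the edges of $\Lambda$ are independently open with probability $p$ and closed with probability $q$. Let $\cD$ be the set of the configurations with no open path from $T$ to $B$, and let $P_\cD=P_p(\,\cdot\,|\,\cD)$. We split the closed edges of $\omega\in\cD$ into two sets: the set $\cP(\omega)$ of the pivotal ones, whose opening connects $T$ to $B$, and the set $\cN(\omega)$ of the others.

\paragraph{The updates.} Consider a pair $(x,y)$ of configurations such that $y\in\cD$ and $x\geqslant y$. An update of an edge $e$ is a \emph{closing update} with probability $q$ and an \emph{opening update} with probability $p$, independently of everything else. A closing update closes $e$ in $x$ and in $y$. An opening update opens $e$ in $x$, and also in $y$ unless $e\in\cP(y)$. The measure $\mu_p$ is defined in \cite{CZ} as the invariant probability of the Markov chain which updates a uniformly chosen edge at each step. It is unique, since the state where everything is closed can be reached from any state.

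\paragraph{Continuous time.} We prefer to update the edges at the times of independent Poisson processes of rate $1$, one for each edge. If $\Pi$ is the transition matrix of the previous Markov chain, the generator of this process is a multiple of $\Pi-\mathrm{Id}$, so $\mu_p$ is still invariant. We denote by $(X_t,Y_t)_{t\geqslant0}$ the stationary process, whose initial state has law $\mu_p$ and is independent of the updates, and by $P$ the underlying probability. We set
$$\cI_t=\big\{\,e:X_t(e)\neq Y_t(e)\,\big\},\qquad\cP_t=\cP(Y_t),\qquad\cQ_t=\bigcup_{0\leqslant s\leqslant t}\cP_s.$$
An update of a non-pivotal edge gives it the same state in both configurations. Therefore
\begin{equation}\label{eq.life}
e\in\cI_n\setminus\cQ_n\quad\Longrightarrow\quad e\text{ is not updated during }]0,n].
\end{equation}

\paragraph{The time reversal.} The process $(Y_t)_{t\geqslant0}$ is by itself an irreducible Markov process on $\cD$. Between two configurations of $\cD$ which differ at one edge, it jumps upwards at rate $p$ and downwards at rate $q$. It is thus reversible with respect to $P_\cD$, and $Y_0$ has law $P_\cD$. In particular, if $F\subset\cD$ and if $G$ is an event which depends only on the set $\{\,Y_t:0\leqslant t\leqslant n\,\}$ of the visited configurations, then
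\begin{equation}\label{eq.rev}
P\big(G,\ Y_n\in F\big)=P\big(G,\ Y_0\in F\big).
\end{equation}
This applies to $G=\{e\in\cQ_n\}$. The pair $(X_t,Y_t)$ is not reversible, but we shall only reverse its second component.

\section{The closed edges of a conditioned configuration}\label{sec.static}

For $\omega\in\cD$, let $S^+$ be the set of the edges having exactly one endpoint in the open cluster of $T$, which includes the vertices of $T$. We define $S^-$ in the same way with $B$. Each of these two sets is closed in $\omega$ and meets every path from $T$ to $B$. An edge is pivotal exactly when it joins the two clusters, whence, as in lemma 3.2 of \cite{CZ},
\begin{equation}\label{eq.cap}
\cP(\omega)=S^+\cap S^-.
\end{equation}
Our first lemma is a version of the classical connectivity of boundaries \cite{K,DP}. We include a proof by parity, in the manner of Tim\'ar \cite{T}.

\begin{lem}\label{lem.top}
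Let $\omega\in\cD$. Any edge $e\in\cP(\omega)$ is joined to the boundary by a chain of edges which are closed in $\omega$.
\end{lem}

\begin{proof}
Let $S$ be the connected component of $e$ in $S^+$ for the adjacency relation. A unit square has an even number of sides in $S^+$. These sides are pairwise adjacent, so the square also has an even number of sides in $S$.

For a vertex $v$ of $\Lambda$, consider a lattice path with non-decreasing coordinates from the minimal corner of $\Lambda$ to $v$, and let $h(v)$ be the parity of the number of its edges in $S$. This does not depend on the path, because exchanging two consecutive steps in different directions moves the path across a unit square. It follows that an edge belongs to $S$ if and only if $h$ takes different values at its endpoints.

Since $e$ is pivotal, there is a self-avoiding path from a vertex $u\in T$ to a vertex $v\in B$ whose only closed edge is $e$. Hence $h(u)\neq h(v)$. As $d\geqslant2$, we can also go from $u$ to $v$ along edges included in $\partial\Lambda$, and one of these must belong to $S$.
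\end{proof}

The second lemma says that the conditioning does little to help a non-pivotal edge to be closed.

\begin{lem}\label{lem.sparse}
For any set of edges $A$, we have $P_\cD\big(A\subset\cN(\omega)\big)\leqslant(2\sqrt q)^{|A|}$.
\end{lem}

\begin{proof}
We write $\omega^U$ for the configuration obtained from $\omega$ by opening the edges of a set $U$. Suppose that $\omega\in\cD$ and $A\subset\cN(\omega)$. By \eqref{eq.cap}, the sets $A\setminus S^+$ and $A\setminus S^-$ cover $A$, so one of them, say $U$, has at least $|A|/2$ elements. Opening $U$ leaves $S^+$ or $S^-$ closed, thus $\omega^U\in\cD$. Now, for a fixed set $U$, the event $\{\omega^U\in\cD\}$ does not depend on the edges of $U$ and it is included in $\cD$. Therefore
$$P_p\big(\omega\in\cD,\ A\subset\cN(\omega)\big)\leqslant\sum_{\substack{U\subset A\\|U|\geqslant|A|/2}}P_p\big(U\text{ is closed},\ \omega^U\in\cD\big)\leqslant2^{|A|}q^{|A|/2}P_p(\cD).$$
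It remains to divide by $P_p(\cD)$.
\end{proof}

\section{Speed of the pivotal edges}\label{sec.speed}

For an edge $e$ and an integer $n\geqslant0$, we set
$$F(e,n)=\big\{\,\omega\in\cD:d\big(e,\Lambda^c\cup\cP(\omega)\setminus\{e\}\big)>n\,\big\}.$$
The pivotal edges are unlikely to travel a distance $n$ in a time $n$:

\begin{prop}\label{prop.speed}
We have $P\big(e\in\cQ_n,\ Y_0\in F(e,n)\big)\leqslant\exp(-n)$.
\end{prop}

\subsection{Construction of a labelled chain}

We set $Z_0=\emptyset$. For $j\geqslant1$, let $Z_j$ be the set of the edges which have a closing update during $]j-1,j]$, or whose last update during $]0,j-1]$ exists and is a closing update. Each of these two possibilities has probability at most $q$. The event $\{f\in Z_j\}$ depends only on the updates of the edge $f$, and
\begin{equation}\label{eq.Z}
P(f\in Z_j)\leqslant2q.
\end{equation}

\begin{lem}\label{lem.chain}
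Let $k\geqslant0$ be an integer and let $e\in\cQ_k$. There exist a chain $e_0=e,\dots,e_m$ joining $e$ to the boundary and integer labels $k\geqslant j_0\geqslant\dots\geqslant j_m\geqslant0$ such that each edge $e_i$ is closed in $Y_0$ or belongs to $Z_{j_i}$.
\end{lem}

\begin{proof}
We argue by induction on $k$. The case $k=0$ is lemma~\ref{lem.top}. Let $k\geqslant1$. We may suppose that $e\notin\cQ_{k-1}$, so that $e\in\cP_t$ for some $t\in\,]k-1,k]$. Lemma~\ref{lem.top} provides a chain $\gamma$, closed in $Y_t$, which joins $e$ to the boundary.

We claim that an edge $f$ of $\gamma$ which is neither in $\cQ_{k-1}$ nor in $Z_k$ is closed in $Y_0$. Indeed, $f$ has no closing update during $]k-1,k]$, so it is already closed in $Y_{k-1}$. If $f$ had been updated during $]0,k-1]$, the last of these updates would be an opening update, because $f\notin Z_k$. It would be accepted, because $f\notin\cQ_{k-1}$, and $f$ would be open in $Y_{k-1}$. So $f$ has not been updated during $]0,k-1]$, and the claim follows.

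We now run along $\gamma$, giving the label $k$ to its edges, until we meet an edge of $\cQ_{k-1}$. If this never happens, we are done. Otherwise we use, from this edge onwards, the labelled chain given by the induction hypothesis. It remains to make the edges distinct. As long as $e_a=e_b$ for some $a<b$, we delete $e_{a+1},\dots,e_b$ together with their labels. This preserves all the other requirements.
\end{proof}

\subsection{Proof of proposition~\ref{prop.speed}}

Suppose that $e\in\cQ_n$ and $Y_0\in F(e,n)$, and take the labelled chain of lemma~\ref{lem.chain} with $k=n$. By \eqref{eq.dist}, we have $m>n$, and the edges $e_1,\dots,e_n$ are within distance $n$ of $e$. They differ from $e$, so none of them is in $\cP_0$. Hence
\begin{equation}\label{eq.witness}
\forall i\in\{1,\dots,n\}\qquad e_i\in\cN(Y_0)\cup Z_{j_i}.
\end{equation}
There are at most $(6d)^n$ choices for $e_1,\dots,e_n$, and $\binom{2n}{n}\leqslant4^n$ choices for the labels $n\geqslant j_1\geqslant\dots\geqslant j_n\geqslant0$. Let us fix one such choice. Since the edges are distinct, the events $\{e_i\in Z_{j_i}\}$ and the configuration $Y_0$ are mutually independent. We sum over the set $A$ of those edges $e_i$ which belong to $\cN(Y_0)$. By lemma~\ref{lem.sparse} and \eqref{eq.Z}, the probability of \eqref{eq.witness} is at most
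$$\sum_{A\subset\{e_1,\dots,e_n\}}(2\sqrt q)^{|A|}(2q)^{n-|A|}=(2\sqrt q+2q)^n\leqslant(4\sqrt q)^n.$$
We conclude that
$$P\big(e\in\cQ_n,\ Y_0\in F(e,n)\big)\leqslant(96d\sqrt q)^n\leqslant3^{-n}\leqslant\exp(-n),$$
as announced.\qed

\section{The localisation of the interface}\label{sec.main}

\begin{proof}[Proof of theorem~\ref{thm.main}]
We observe the stationary process at time $n$. By \eqref{eq.life}, an edge $e$ of $\cP_n\cup\cI_n$ belongs to $\cQ_n$, unless it is not updated during $]0,n]$, which has probability $\exp(-n)$. Using next the time reversal \eqref{eq.rev} and proposition~\ref{prop.speed}, we get
\begin{align*}
P\big(e\in\cP_n\cup\cI_n,\ Y_n\in F(e,n)\big)
&\leqslant\exp(-n)+P\big(e\in\cQ_n,\ Y_n\in F(e,n)\big)\\
&=\exp(-n)+P\big(e\in\cQ_n,\ Y_0\in F(e,n)\big)\leqslant2\exp(-n).
\end{align*}
This is \eqref{eq.tail}. We take for $n$ the largest integer strictly smaller than $(c+3)\ln|\Lambda|$ and we sum over the edges. The probability in \eqref{eq.log} is at most
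$$2d|\Lambda|\exp(-n)\leqslant\frac{6d}{|\Lambda|^{c+2}}\leqslant\frac1{|\Lambda|^c},$$
because $|\Lambda|^2\geqslant4^d\geqslant6d$. This proves theorem~\ref{thm.main}, and theorem~\ref{thm.CZ} with it.
\end{proof}

\section{Two complements}\label{sec.comp}

\subsection{Conditioning on a distant cut}

\begin{proof}[Proof of theorem~\ref{thm.cut}]
Let $n$ be the largest integer strictly smaller than $\ell$, and let $H\subset\cD$ be the set of the configurations having a closed cut at distance at least $\ell$ from $e$. A closed cut contains all the pivotal edges, so $H\subset F(e,n)$. The event $H$ does not depend on the edges within distance $n$ of $e$. Under $P_\cD(\,\cdot\,|\,H)=P_p(\,\cdot\,|\,H)$, a set $A$ of such edges is therefore closed with probability $q^{|A|}\leqslant(2\sqrt q)^{|A|}$. With this bound in place of lemma~\ref{lem.sparse}, the proof of proposition~\ref{prop.speed} gives
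$$P\big(e\in\cQ_n\,\big|\,Y_0\in H\big)\leqslant\exp(-n).$$
Let $G$ be the event that $e\in\cN(Y_t)$ for all $t\in[0,n]$. On $G$, the edge $e$ has no opening update during $]0,n]$, whence $P(G\,|\,Y_0\in H)\leqslant\exp(-pn)$. By \eqref{eq.life}, the event $\{e\in\cI_n\}$ is included in $\{e\in\cQ_n\}\cup G$, to which \eqref{eq.rev} applies. Thus
$$P\big(e\in\cI_n\,\big|\,Y_n\in H\big)\leqslant P\big(\{e\in\cQ_n\}\cup G\,\big|\,Y_0\in H\big)\leqslant2\exp(-pn),$$
and this is at most $6\exp(-p\ell)$ since $n\geqslant\ell-1$.
\end{proof}

\subsection{The pivotal edges inside the interface}

Our set $\cP$ is the one of definition 2.2 in \cite{CZ}, which is used in all the proofs there. A formula in the introduction of \cite{CZ} defines instead the smaller set $\cP'=\cP\cap\cI$. Let us check that theorem~\ref{thm.CZ} holds for $\cP'$ as well, again without the square, when $q\leqslant(50d)^{-4}$.

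Call an edge ordinary if it is closed in $Y$ and is not in $\cP'$. An ordinary edge belongs to $\cN(Y)$ or is closed in $X$, and $X$ has law $P_p$. By lemma~\ref{lem.sparse} and the Cauchy--Schwarz inequality, $n$ given distinct edges are all ordinary with probability at most
$$\sum_{a=0}^n\binom na(2\sqrt q)^{a/2}q^{(n-a)/2}\leqslant(3q^{1/4})^n.$$
For $n\geqslant 1$, the probability that $\Lambda$ contains a chain of $n$ ordinary edges is thus at most $d|\Lambda|(18dq^{1/4})^n\leqslant d|\Lambda|\exp(-n)$. So, with probability at least $1-3d|\Lambda|\exp(-n)$, there is no such chain and no edge realises the event in \eqref{eq.tail}.

In that case, let $e\in\cP\cup\cI$ be such that $d(e,\Lambda^c)>2n+1$. We set $f=e$ if $e$ is pivotal, and otherwise we take for $f$ a pivotal edge within distance $n$ of $e$. Lemma~\ref{lem.top} gives a closed chain $f_0=f,\dots,f_m$ with $m>n$, and one of the edges $f_1,\dots,f_n$ must be in $\cP'$. This edge differs from $e$, whence $d(e,\cP'\setminus\{e\})\leqslant2n+1$. Choosing $n$ as in section~\ref{sec.main}, we obtain theorem~\ref{thm.CZ} for $\cP'$, with $9c\ln|\Lambda|$ in place of $\kappa c^2\ln^2|\Lambda|$.

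\begin{thebibliography}{DKS92}

\bibitem[CZ18]{CZ2}
R.~Cerf and W.~Zhou.
\newblock There is no isolated interface edge in very supercritical percolation.
\newblock arXiv:1811.12368, 2018.

\bibitem[CZ21]{CZ}
R.~Cerf and W.~Zhou.
\newblock A new look at the interfaces in percolation.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 18:1395--1439, 2021.
\newblock Statements are numbered here as in arXiv:1806.08576.

\bibitem[DKS92]{DKS}
R.~Dobrushin, R.~Koteck\'y and S.~Shlosman.
\newblock {\em Wulff construction: a global shape from local interaction}.
\newblock American Mathematical Society, 1992.

\bibitem[Dob72]{Dob}
R.~L. Dobrushin.
\newblock Gibbs state describing coexistence of phases for a three-dimensional Ising model.
\newblock {\em Theory Probab. Appl.}, 17:582--600, 1972.

\bibitem[DP96]{DP}
J.-D. Deuschel and \'A.~Pisztora.
\newblock Surface order large deviations for high-density percolation.
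\newblock {\em Probab. Theory Related Fields}, 104:467--482, 1996.

\bibitem[Kes86]{K}
H.~Kesten.
\newblock Aspects of first passage percolation.
\newblock In {\em \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, pages 125--264. Springer, 1986.

\bibitem[Mar99]{M}
F.~Martinelli.
\newblock Lectures on Glauber dynamics for discrete spin models.
\newblock In {\em Lectures on probability theory and statistics (Saint-Flour, 1997)}, Lecture Notes in Math. 1717, pages 93--191. Springer, 1999.

\bibitem[Tim13]{T}
\'A.~Tim\'ar.
\newblock Boundary-connectivity via graph theory.
\newblock {\em Proc. Amer. Math. Soc.}, 141:475--480, 2013. arXiv:0711.1713.

\bibitem[Zho19]{Z}
W.~Zhou.
\newblock The localisation of low-temperature interfaces in $d$ dimensional Ising model.
\newblock arXiv:1901.05787, 2019.

\end{thebibliography}
\end{document}
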